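\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LB}{\mathbf{LBiKt}}
\newcommand{\DB}{\mathbf{DBiKt}}
\newcommand{\DBp}{\mathbf{DBiKt}^{+}}
\newcommand{\s}{\triangleright}
\newcommand{\ex}{\mathbin{{-}\!\!{<}}}
\newcommand{\wb}{\square}
\newcommand{\wdi}{\lozenge}
\newcommand{\bb}{\blacksquare}
\newcommand{\bdi}{\blacklozenge}
\newcommand{\wc}{{\circ}}
\newcommand{\bc}{{\bullet}}
\newcommand{\Rw}{\mathrel{R_{\circ}}}
\newcommand{\Rb}{\mathrel{R_{\bullet}}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,{\scriptstyle #3}}

\title{A Short Proof of Cut-elimination for\\ Bi-Intuitionistic Tense Logic}
\author{Claude}
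\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the cut-elimination theorem of Gor\'e, Postniece
and Tiu for $\LB$, their shallow nested sequent calculus for
bi-intuitionistic tense logic. The proof builds one Kripke model out of
finite sequents that have no cut-free derivation. Since a nested sequent
is itself a structure, a world can be written inside the sequent from which
its successor is grown. Information then passes between the two worlds in
both directions without any cut. The same model yields Kripke completeness
and the finite model property. We then turn to the equivalence of $\LB$
with the deep inference calculus $\DB$. We show that one direction fails
for the rules as printed. We add four rules and obtain the equivalence, for
all nested sequents, from the same truth lemma.
\end{abstract}

\section{Introduction}

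Rauszer's bi-intuitionistic logic~\cite{Rauszer} has, besides implication,
an exclusion connective $\ex$ that is left adjoint to disjunction. In a
Kripke model, implication looks up the order and exclusion looks down it.
The tense logic BiKt of Gor\'e, Postniece and Tiu~\cite{GPT} has two further
pairs of connectives that look in opposite directions, $(\bdi,\wb)$ and
$(\wdi,\bb)$. Such pairs make cut-free calculi hard to find, because what is
learned at a new world may have to be passed back to an old one. The
nested sequent calculus $\LB$ of~\cite{GPT} overcomes this difficulty: it
enjoys cut-elimination.

The proof in~\cite{GPT} follows~\cite{GPT08} and Belnap's general
argument for display calculi~\cite{Belnap}. It traces the occurrences of the
cut formula through both premises and replaces them by structures. This takes
ten substitution lemmas about contexts with many holes, and an induction on
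cut rank. A second route is algebraic. Greco et al.~\cite{Greco} prove
cut-elimination for a large family of display calculi by constructing an
algebra of Galois-closed sets of structures, in the tradition
of~\cite{Okada,GJ}. A third is to prove cut-free Kripke completeness, as
Kashima~\cite{Kashima} does for classical tense logics and Pinto and
Uustalu~\cite{PU09} do for a labelled bi-intuitionistic calculus.

Our proof is of the third kind. It is closest to the method of saturated
sequents, which goes back to Hintikka and Sch\"utte~\cite{Schutte} and which
Takano~\cite{Takano} develops for modal logics. Ono and Sano~\cite{OS},
building on~\cite{KO}, apply it to a bi-intuitionistic tense logic. Their
sequents are not nested, and their calculus retains analytic cuts. Pinto and
Uustalu~\cite{PU11} observed that the unnesting rules of~\cite{GPT08}
encapsulate a complete class of cuts. What we add is a direct way to exploit
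nesting in the saturation method: \emph{a world is a finite sequent $w$, and
its successors are grown from sequents that contain $w$ itself.} We obtain
the following.
\begin{itemize}
\item \textbf{Cut-elimination} for $\LB$, for all nested sequents
(Theorem~\ref{thm:cut}). The proof consists of soundness, a routine truth
lemma, and the three short lemmas of Section~\ref{sec:cut}. Apart from
soundness it has no induction on derivations. It uses no contexts,
substitutions, cut ranks, closure operators or limit constructions, and it
applies rules only at the top level of a sequent.
\item \textbf{Completeness} for the Kripke semantics of~\cite{GPT}, left
open there, and the finite model property (Corollary~\ref{cor:fmp}). For a
Hilbert system with one primitive adjoint pair, the corresponding results are
due to Sano and Stell~\cite{SS}.
\item \textbf{Equivalence} with deep inference. The equivalence of $\LB$
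and $\DB$ asserted in~\cite[Section~5]{GPT} is false as printed
(Proposition~\ref{prop:counter}). We prove the correct direction as it
stands, and the converse after adding four rules (Theorem~\ref{thm:equiv}).
\end{itemize}
No result from the literature is assumed. Being semantic, our argument
does not supply cut-reduction steps, and we do not treat extensions of $\LB$
by further structural rules. References to~\cite{GPT} are to its arXiv version.

\section{Nested Sequents}

Formulae $A,B$ and structures $U,V,X,Y,Z$ are given by
\begin{align*}
A &::= p\mid\top\mid\bot\mid A\land A\mid A\lor A\mid A\to A\mid A\ex A
 \mid\wb A\mid\wdi A\mid\bb A\mid\bdi A,\\
X &::= \emptyset\mid A\mid (X,X)\mid X\s X\mid\wc X\mid\bc X,
\end{align*}
where $p$ ranges over atoms. Structures are identified up to the laws of a
commutative monoid for the comma and $\emptyset$. The comma binds more
tightly than $\s$, and $\wc,\bc$ more tightly still. We call $Z$ a
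\emph{part} of $X$ if $X=(Z,X')$ for some $X'$. A \emph{(nested) sequent} is
a structure $X\s Y$. Each structure has a negative and a positive reading
as a formula:
\[
\begin{array}{c|cccccc}
Z & A & \emptyset & X,Y & X\s Y & \wc X & \bc X\\ \hline
\tau^-Z & A & \top & \tau^-X\land\tau^-Y & \tau^-X\ex\tau^+Y
 & \wdi\tau^-X & \bdi\tau^-X\\
\tau^+Z & A & \bot & \tau^+X\lor\tau^+Y & \tau^-X\to\tau^+Y
 & \wb\tau^+X & \bb\tau^+X
\end{array}
\]

Contexts are needed only for the deep calculus. A \emph{context}
$\Sigma[\,]$ is a structure with one hole. It is \emph{negative}, written
$\Sigma^-$, or \emph{positive}, written $\Sigma^+$, if the hole lies to the
left, respectively the right, of the nearest $\s$ above it. It is
\emph{strict} if the hole is an entire argument of $\s$, $\wc$ or $\bc$.

\section{Nested Sequent Calculi}

\begin{figure}[t]
\small
\begin{gather*}
\rl{}{X,A\s A,Y}{id}\qquad
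\rl{}{X,\bot\s Y}{\bot_L}\qquad
\rl{}{X\s\top,Y}{\top_R}\qquad
\rl{X_1\s Y_1,A\quad A,X_2\s Y_2}{X_1,X_2\s Y_1,Y_2}{cut}\\[1ex]
\rl{X\s Z}{X,Y\s Z}{w_L}\qquad
\rl{X\s Z}{X\s Y,Z}{w_R}\qquad
\rl{X,Y,Y\s Z}{X,Y\s Z}{c_L}\qquad
\rl{X\s Y,Y,Z}{X\s Y,Z}{c_R}\\[1ex]
\rl{(X_1\s Y_1),X_2\s Y_2}{X_1,X_2\s Y_1,Y_2}{s_L}\quad
\rl{X_1\s Y_1,(X_2\s Y_2)}{X_1,X_2\s Y_1,Y_2}{s_R}\quad
\rl{X\s Y,Z}{(X\s Y)\s Z}{\s_L}\quad
\rl{Z,X\s Y}{Z\s(X\s Y)}{\s_R}\\[1ex]
\rl{\bc X\s Y}{X\s\wc Y}{rp_\circ}\qquad
\rl{X\s\wc Y}{\bc X\s Y}{rp_\circ}\qquad
\rl{\wc X\s Y}{X\s\bc Y}{rp_\bullet}\qquad
\rl{X\s\bc Y}{\wc X\s Y}{rp_\bullet}\\[1ex]
\rl{X,B_i\s Y}{X,B_1\land B_2\s Y}{\land_L}\qquad
\rl{X\s A,Y\quad X\s B,Y}{X\s A\land B,Y}{\land_R}\qquad
\rl{X\s A,Y\quad X,B\s Y}{X,A\to B\s Y}{\to_L}\\[1ex]
\rl{X\s B_i,Y}{X\s B_1\lor B_2,Y}{\lor_R}\qquad
\rl{X,A\s Y\quad X,B\s Y}{X,A\lor B\s Y}{\lor_L}\qquad
\rl{X\s A,Y\quad X,B\s Y}{X\s A\ex B,Y}{\ex_R}\\[1ex]
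\rl{X,A\s B}{X\s A\to B,Y}{\to_R}\qquad
\rl{X\s\wc A}{X\s\wb A}{\wb_R}\qquad
\rl{X\s\bc A}{X\s\bb A}{\bb_R}\qquad
\rl{A\s X}{\wb A\s\wc X}{\wb_L}\qquad
\rl{A\s X}{\bb A\s\bc X}{\bb_L}\\[1ex]
\rl{A\s B,Y}{X,A\ex B\s Y}{\ex_L}\qquad
\rl{\wc A\s X}{\wdi A\s X}{\wdi_L}\qquad
\rl{\bc A\s X}{\bdi A\s X}{\bdi_L}\qquad
\rl{X\s A}{\wc X\s\wdi A}{\wdi_R}\qquad
\rl{X\s A}{\bc X\s\bdi A}{\bdi_R}
\end{gather*}
\caption{The shallow calculus $\LB$.}
\label{fig:shallow}
\end{figure}

\begin{figure}[t]
\small
\begin{gather*}
\rl{}{\Sigma[X,A\s A,Y]}{id}\qquad
\rl{}{\Sigma[\bot,X\s Y]}{\bot_L}\qquad
\rl{}{\Sigma[X\s\top,Y]}{\top_R}\\[1ex]
\rl{\Sigma^-[A,(A,X\s Y)]}{\Sigma^-[(A,X\s Y)]}{\s_{L1}}\qquad
\rl{\Sigma^-[A,\bc(\wb A,X)]}{\Sigma^-[\bc(\wb A,X)]}{\wb_{L1}}\qquad
\rl{\Sigma^-[A,\wc(\bb A,X)]}{\Sigma^-[\wc(\bb A,X)]}{\bb_{L1}}\\[1ex]
\rl{\Sigma^+[(X\s Y,A),A]}{\Sigma^+[(X\s Y,A)]}{\s_{R1}}\qquad
\rl{\Sigma^+[A,\bc(\wdi A,X)]}{\Sigma^+[\bc(\wdi A,X)]}{\wdi_{R1}}\qquad
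\rl{\Sigma^+[A,\wc(\bdi A,X)]}{\Sigma^+[\wc(\bdi A,X)]}{\bdi_{R1}}\\[1ex]
\rl{\Sigma[X,A\s U,(A,Y\s Z)]}{\Sigma[X,A\s U,(Y\s Z)]}{\s_{L2}}\qquad
\rl{\Sigma[(X\s Y,A),U\s A,Z]}{\Sigma[(X\s Y),U\s A,Z]}{\s_{R2}}\\[1ex]
\rl{\Sigma[\wb A,X\s\wc(A\s Y),Z]}{\Sigma[\wb A,X\s\wc Y,Z]}{\wb_{L2}}\qquad
\rl{\Sigma[\wc(X\s A),Y\s Z,\wdi A]}{\Sigma[\wc X,Y\s Z,\wdi A]}{\wdi_{R2}}\\[1ex]
\rl{\Sigma[\bb A,X\s\bc(A\s Y),Z]}{\Sigma[\bb A,X\s\bc Y,Z]}{\bb_{L2}}\qquad
\rl{\Sigma[\bc(X\s A),Y\s Z,\bdi A]}{\Sigma[\bc X,Y\s Z,\bdi A]}{\bdi_{R2}}\\[1ex]
\rl{\Sigma^-[A\land B,A,B]}{\Sigma^-[A\land B]}{\land_L}\qquad
\rl{\Sigma^+[A\land B,A]\quad\Sigma^+[A\land B,B]}{\Sigma^+[A\land B]}{\land_R}\\[1ex]
\rl{\Sigma^+[A\lor B,A,B]}{\Sigma^+[A\lor B]}{\lor_R}\qquad
\rl{\Sigma^-[A\lor B,A]\quad\Sigma^-[A\lor B,B]}{\Sigma^-[A\lor B]}{\lor_L}\\[1ex]
\rl{\Sigma^+[A\to B,(A\s B)]}{\Sigma^+[A\to B]}{\to_R}\qquad
\rl{\Sigma^-[(X,A\to B\s A)]\quad\Sigma^-[X,A\to B,B]}{\Sigma^-[X,A\to B]}{\to_L}\\[1ex]
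\rl{\Sigma^-[A\ex B,(A\s B)]}{\Sigma^-[A\ex B]}{\ex_L}\qquad
\rl{\Sigma^+[X,A\ex B,A]\quad\Sigma^+[(B\s X,A\ex B)]}{\Sigma^+[X,A\ex B]}{\ex_R}\\[1ex]
\rl{\Sigma^+[\wb A,\wc A]}{\Sigma^+[\wb A]}{\wb_R}\quad
\rl{\Sigma^+[\bb A,\bc A]}{\Sigma^+[\bb A]}{\bb_R}\quad
\rl{\Sigma^-[\wdi A,\wc A]}{\Sigma^-[\wdi A]}{\wdi_L}\quad
\rl{\Sigma^-[\bdi A,\bc A]}{\Sigma^-[\bdi A]}{\bdi_L}
\end{gather*}
\caption{The deep calculus $\DB$. In $\to_L$ and $\ex_R$ the context must
be strict.}
\label{fig:deep}
\end{figure}

Figures~\ref{fig:shallow} and~\ref{fig:deep} reproduce the two calculi
of~\cite{GPT}. The deep calculus plays no role before
Section~\ref{sec:equiv}.

We write $\vdash S$ when the sequent $S$ has a \emph{cut-free} derivation in
$\LB$. A sequent $w=(X\s Y)$ is a structure, so it may stand on either side
of another sequent. The rules $\s_R,s_R$ and $\s_L,s_L$ give, for every $Z$,
\begin{equation}\label{eq:display}
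\vdash Z\s w\iff{}\vdash Z,X\s Y,
\qquad\qquad
\vdash w\s Z\iff{}\vdash X\s Y,Z.
\end{equation}

\section{Semantics}\label{sec:sem}

A \emph{model} is a preorder $(W,\le)$ with an up-closed set of worlds for
each atom, and two relations $R_\circ,R_\bullet$ that are \emph{stable} in
the sense of~\cite{SSR}: for either relation, $w'\le w\mathrel Rv\le v'$
implies $w'\mathrel Rv'$. Atoms, $\top$, $\bot$, $\land$ and $\lor$ are
evaluated world by world, and
\[
\begin{array}{l@{\ \text{ iff }\ }l@{\qquad}l@{\ \text{ iff }\ }l}
w\Vdash A\to B & \forall v\ge w\,(v\nVdash A\text{ or }v\Vdash B), &
w\Vdash A\ex B & \exists v\le w\,(v\Vdash A\text{ and }v\nVdash B),\\
w\Vdash\wb A & \forall v\,(w\Rw v\Rightarrow v\Vdash A), &
w\Vdash\bdi A & \exists v\,(v\Rw w\text{ and }v\Vdash A),\\
w\Vdash\bb A & \forall v\,(w\Rb v\Rightarrow v\Vdash A), &
w\Vdash\wdi A & \exists v\,(v\Rb w\text{ and }v\Vdash A).
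\end{array}
\]
By transitivity and stability, every formula is true on an up-closed set.
A sequent $X\s Y$ \emph{fails} at $w$ if $w\Vdash\tau^-X$ and
$w\nVdash\tau^+Y$. It is \emph{valid} if it fails at no world of any model.

\begin{lemma}[Soundness]\label{lem:sound}
Every sequent derivable in $\LB$, with or without cut, is valid.
\end{lemma}
\begin{proof}
Fix a model and read $X\s Y$ as an inclusion between the truth sets of
$\tau^-X$ and $\tau^+Y$. For up-closed sets $a,b,c$ the clauses above give
\begin{gather*}
a\cap b\subseteq c\iff a\subseteq b\to c,\qquad
a\subseteq b\cup c\iff a\ex b\subseteq c,\\
\bdi a\subseteq b\iff a\subseteq\wb b,\qquad
\wdi a\subseteq b\iff a\subseteq\bb b.
\end{gather*}
These justify $\s_R,\to_R,\s_L,\ex_L,rp_\circ,rp_\bullet$. Their consequences
$a\cap(a\to b)\subseteq b$ and $a\subseteq b\cup(a\ex b)$ justify
$s_R,\to_L$ and $s_L,\ex_R$. The rules $\wb_L,\bb_L,\wdi_R,\bdi_R$ express
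monotonicity, and $\wb_R,\bb_R,\wdi_L,\bdi_L$ leave the inclusion unchanged.
The remaining rules, including cut, hold world by world.
\end{proof}

We next record the usual conditions under which a family of requirements can
be realised in a model. Think of $w^-$ as what should be true at $w$, and of
$w^+$ as what should be false.

\begin{definition}\label{def:hin}
Let each element $w$ of a set $W$ carry two sets $w^-,w^+$ of structures.
Define three relations on $W$, with $A$ ranging over all formulae:
\[
\begin{array}{l@{\quad\text{iff}\quad}r@{\quad\text{and}\quad}r}
w\le v & (A\in w^-\Rightarrow A\in v^-) & (A\in v^+\Rightarrow A\in w^+),\\
w\Rw v & (\wb A\in w^-\Rightarrow A\in v^-) & (\bdi A\in v^+\Rightarrow A\in w^+),\\
w\Rb v & (\bb A\in w^-\Rightarrow A\in v^-) & (\wdi A\in v^+\Rightarrow A\in w^+).
\end{array}
\]
We call $W$ a \emph{Hintikka system} if the following hold for every $w\in W$.
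\begin{itemize}
\item[(H1)] No formula is in $w^-\cap w^+$; $\bot\notin w^-$;
$\top\notin w^+$; and each of $w^-,w^+$ contains all parts of its members.
\item[(H2)] If $A\land B\in w^-$ then both of $A,B$ are in $w^-$, and if
$A\lor B\in w^-$ then at least one is. The same holds for $w^+$ with $\land$
and $\lor$ interchanged. If $A\to B\in w^-$ or $A\ex B\in w^+$, then
$A\in w^+$ or $B\in w^-$.
\item[(H3)] In each row below, if the stated set contains either of the two
structures, then some $v\in W$ satisfies the conditions on the right. (In the
first alternative, $U$ and $V$ are formulae.)
\[
\begin{array}{c@{\qquad}l@{\qquad}c@{\qquad}l@{\qquad}l}
1. & U\to V\ \text{ or }\ U\s V & w^+ & w\le v & U\in v^-,\ V\in v^+\\
2. & U\ex V\ \text{ or }\ U\s V & w^- & v\le w & U\in v^-,\ V\in v^+\\
3. & \wb U\ \text{ or }\ \wc U & w^+ & w\Rw v & U\in v^+\\
4. & \bdi U\ \text{ or }\ \bc U & w^- & v\Rw w & U\in v^-\\
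5. & \bb U\ \text{ or }\ \bc U & w^+ & w\Rb v & U\in v^+\\
6. & \wdi U\ \text{ or }\ \wc U & w^- & v\Rb w & U\in v^-
\end{array}
\]
\end{itemize}
\end{definition}

\begin{lemma}[Truth]\label{lem:truth}
A Hintikka system becomes a model when each atom $p$ is made true on
$\{w: p\in w^-\}$. In this model $Z\in w^-$ implies $w\Vdash\tau^-Z$, and
$Z\in w^+$ implies $w\nVdash\tau^+Z$.
\end{lemma}
\begin{proof}
By the form of their definitions, $\le$ is a preorder, $R_\circ$ and
$R_\bullet$ are stable, and atoms are true on up-closed sets. Now use
induction on the size of $Z$. The case $\emptyset$ is trivial. Atoms,
constants and commas are covered by (H1), $\land$ and $\lor$ by (H2), and the
cases listed in (H3) by that condition. Six cases remain.

If $A\to B\in w^-$ and $w\le v$, then $A\to B\in v^-$, so $v\nVdash A$ or
$v\Vdash B$ by (H2) and the induction hypothesis. If $A\ex B\in w^+$ and
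$v\le w$, then $A\ex B\in v^+$, with the same consequence. If $\wb A\in w^-$
and $w\Rw v$, then $A\in v^-$, so $v\Vdash A$. If $\bdi A\in w^+$ and
$v\Rw w$, then $A\in v^+$, so $v\nVdash A$. The cases $\bb A\in w^-$ and
$\wdi A\in w^+$ are the same with $R_\bullet$.
\end{proof}

\section{Cut elimination in $\LB$}\label{sec:cut}

The idea is visible in one case. Let $w$ be a sequent with $\nvdash w$ and
with $\wb A$ on its right. We need a successor $v$ with $A$ on its right. If
saturating $v$ puts $\bdi B$ on its right, then $B$ must already be on the
right of $w$. To ensure this, we grow $v$ from the sequent $\bc w\s A$. If $B$
is missing from the right of $w$, and $w$ is saturated, then $\vdash w\s B$.
Hence $\vdash\bc w\s\bdi B$, and so $\bdi B$ can never be added to $v$.

Fix a finite set $F$ of formulae closed under subformulae. An
\emph{$F$-sequent} is a sequent all of whose formulae lie in $F$; its
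nesting is unrestricted. For $w=(X\s Y)$, let $w^-$ and $w^+$ be the sets of
parts of $X$ and of $Y$. A \emph{world} is an $F$-sequent $w$ such that
$\nvdash w$ and, for all $A\in F$,
\begin{equation}\label{eq:sat}
A\notin w^-\ \Longrightarrow\ {}\vdash A\s w,
\qquad\qquad
A\notin w^+\ \Longrightarrow\ {}\vdash w\s A.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $w$ be a world.
\begin{itemize}
\item[(i)] If $Z\in w^-$ then $\nvdash Z\s w$. If $Z\in w^+$ then
$\nvdash w\s Z$.
\item[(ii)] If $Z\in w^-$ and $\vdash Z\s U$, then $\vdash w\s U$. If
$Z\in w^+$ and $\vdash U\s Z$, then $\vdash U\s w$.
\end{itemize}
Moreover, if $X\s Y$ is an $F$-sequent and $\nvdash X\s Y$, then some world
$v$ has $X\in v^-$ and $Y\in v^+$.
\end{lemma}
\begin{proof}
Item (i) is \eqref{eq:display} followed by contraction, and (ii) is weakening
followed by \eqref{eq:display}. For the last claim, as long as some $A\in F$
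violates \eqref{eq:sat}, add it to the side from which it is missing. By
\eqref{eq:display} the sequent still has no cut-free derivation. The process
stops after at most $2|F|$ additions.
\end{proof}

\begin{lemma}\label{lem:edge}
For worlds $w,v$ and the relations of Definition~\ref{def:hin},
\[
\nvdash w\s v\ \Rightarrow\ w\le v,\qquad
\nvdash w\s\wc v\ \Rightarrow\ w\Rw v,\qquad
\nvdash w\s\bc v\ \Rightarrow\ w\Rb v.
\]
\end{lemma}
\begin{proof}
We prove the contrapositives. Each relation can fail in two ways. Each line
below starts with \eqref{eq:sat} and ends with Lemma~\ref{lem:basic}(ii).
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
A\in w^-,\ A\notin v^-: & \vdash A\s v, & & \vdash w\s v.\\
A\in v^+,\ A\notin w^+: & \vdash w\s A, & & \vdash w\s v.\\
\wb A\in w^-,\ A\notin v^-: & \vdash A\s v, & \vdash\wb A\s\wc v,
 & \vdash w\s\wc v.\\
\bdi A\in v^+,\ A\notin w^+: & \vdash w\s A, & \vdash\bc w\s\bdi A,
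 & \vdash\bc w\s v.
\end{array}
\]
The middle steps are $\wb_L$ and $\bdi_R$, and $rp_\circ$ turns $\bc w\s v$
into $w\s\wc v$. For $R_\bullet$, exchange black and white in the last two
lines.
\end{proof}

\begin{lemma}\label{lem:canon}
The worlds form a Hintikka system.
\end{lemma}
\begin{proof}
Let $w=(X\s Y)$ be a world. (H1) holds because $w$ is not an instance of
$id$, $\bot_L$ or $\top_R$.

The six cases of (H2) correspond to the rules
$\land_L,\lor_L,\lor_R,\land_R,\to_L,\ex_R$. If one of them fails, then
\eqref{eq:sat} and \eqref{eq:display} supply the premises of its rule with
side structures $X$ and $Y$, and the rule and a contraction give $\vdash w$.
For instance, $A\notin w^+$ and $B\notin w^-$ give $\vdash X\s A,Y$ and
$\vdash X,B\s Y$. Hence $\vdash X,A\to B\s Y$, which contracts to $w$ if
$A\to B\in w^-$.

For (H3), let $Z$ be a structure that triggers one of the six rows, and take
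the corresponding $F$-sequent:
\[
\begin{array}{l|cccccc}
\text{row} & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
\text{sequent} & w,U\s V & U\s V,w & \bc w\s U & U\s\wc w
 & \wc w\s U & U\s\bc w\\
\text{rules} & \to_R\text{ or }\s_R & \ex_L\text{ or }\s_L
 & rp_\circ,\wb_R & rp_\circ,\bdi_L & rp_\bullet,\bb_R & rp_\bullet,\wdi_L
\end{array}
\]
The listed rules lead from this sequent to $w\s Z$ in the odd rows and to
$Z\s w$ in the even rows. (In rows 3--6 the second rule is used only when $Z$
is a formula.) By Lemma~\ref{lem:basic}(i) the sequent has no cut-free
derivation, so it extends to a world $v$. This world contains $U$, and $V$ in
rows 1 and 2, on the required sides. It also contains $w$, $\bc w$ or
$\wc w$. Lemma~\ref{lem:basic}(i) for $v$, with $rp_\circ$ in row 3 and
$rp_\bullet$ in row 5, therefore gives, respectively,
\[
\nvdash w\s v,\quad \nvdash v\s w,\quad \nvdash w\s\wc v,\quad
\nvdash v\s\wc w,\quad \nvdash w\s\bc v,\quad \nvdash v\s\bc w.
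\]
In each case Lemma~\ref{lem:edge} yields the required relation.
\end{proof}

\begin{theorem}[Cut elimination for $\LB$]\label{thm:cut}
Every $\LB$-derivable sequent has a cut-free $\LB$-derivation. The derivable
sequents are exactly the valid ones.
\end{theorem}
\begin{proof}
Derivable sequents are valid by Lemma~\ref{lem:sound}. Suppose
$\nvdash X\s Y$, and let $F$ consist of the subformulae of the formulae in
$X\s Y$. By Lemma~\ref{lem:basic} some world $w$ has $X\in w^-$ and
$Y\in w^+$. By Lemmas~\ref{lem:canon} and~\ref{lem:truth}, $X\s Y$ fails at
$w$. So every valid sequent has a cut-free derivation.
\end{proof}

\begin{corollary}\label{cor:fmp}
An underivable sequent with $n$ subformulae fails in a model with at most
$3^n$ worlds. Also, $\LB$ is complete for the semantics
of~\cite[Section~7]{GPT}.
\end{corollary}
\begin{proof}
Merge worlds that have the same formulae on each side, taking the unions of
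their sets $w^-$ and of their sets $w^+$. The relations depend only on
formulae, so the result is still a Hintikka system. By (H1) it has at most
$3^n$ elements.

The frames of~\cite{GPT} have relations $R_\wdi,R_\wb$ such that
$y\ge x\mathrel{R_\wdi}z$ implies $y\mathrel{R_\wdi}u\ge z$ for some $u$, and
$x\mathrel{R_\wb}y\le z$ implies $x\le u\mathrel{R_\wb}z$ for some $u$. Given
one of our models, put $R_\wdi=R_\bullet^{-1}$ and $R_\wb=R_\circ$. By
stability these conditions hold with $u=z$ and $u=x$ respectively. The truth
clauses of~\cite{GPT} differ from ours only in allowing an initial
$\le$-step for the two boxes, which stability absorbs. So our countermodels
are countermodels in that semantics too.
\end{proof}

\section{Equivalence between $\LB$ and $\DB$}\label{sec:equiv}

The rules in Figure~\ref{fig:deep} have two defects. A constant directly
under $\wc$ or $\bc$ is not recognised by an axiom. More seriously, $\to_L$
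places the antecedent of the implication in a new substructure, from which
it cannot return to the surrounding sequent.

\begin{proposition}\label{prop:counter}
The sequents $\emptyset\s\wb\top$ and $\wc p\s(\wdi p\to q\s q)$ are derivable
in $\LB$ but not in $\DB$.
\end{proposition}
\begin{proof}
In $\LB$, the first follows from the axiom $\bc\emptyset\s\top$ by $rp_\circ$
and $\wb_R$. The second follows from $p\s p$ and $\wc p,q\s q$ by $\wdi_R$,
$w_R$, $\to_L$ and $\s_R$.

In $\DB$, a sequent $\emptyset\s\wb\top,\wc\top,\dots,\wc\top$ can only be
the conclusion of $\wb_R$, whose premise has the same form. So no such
sequent is derivable. For the second example, consider all sequents
\[
\wc p\s(U\s q),q,\dots,q,\qquad
U::=\wdi p\to q\mid(U,U)\mid U\s V,\qquad
V::=q\mid\wdi p\mid(V,V),
\]
with zero or more trailing copies of $q$. The formulae in negative position
are $p$ and $\wdi p\to q$, and those in positive position are $q$ and
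$\wdi p$. So none of these sequents is an axiom. The rules $\s_{L2}$ and
$\wdi_{R2}$ could apply only at the outermost $\s$, where the formula they
need is absent. The only applicable rules are thus $\s_{L1}$, $\s_{R1}$,
$\s_{R2}$ and $\to_L$. In each case the first premise is again of the
displayed form, so no sequent of this form is derivable.
\end{proof}

Let $\DBp$ be $\DB$ with the two further axioms $\Sigma^-[\bot]$ and
$\Sigma^+[\top]$ and the following two rules, which occur in the proof-search
calculus of~\cite[Section~6]{GPT}:
\begin{gather*}
\rl{\Sigma[X,A\to B\s A,Y]\qquad\Sigma[X,A\to B,B\s Y]}
   {\Sigma[X,A\to B\s Y]}{\to_L'}\\[1ex]
\rl{\Sigma[X\s Y,A\ex B,A]\qquad\Sigma[X,B\s Y,A\ex B]}
   {\Sigma[X\s Y,A\ex B]}{\ex_R'}
\end{gather*}
Like $\DB$, this calculus has no cut, weakening, contraction or display rules.
We show that it derives exactly the valid sequents, by the familiar method
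of reading a sequent as a tree of worlds (compare~\cite{Kashima,PU09}).

The \emph{nodes} of a sequent are the occurrences of $\s$, $\wc$ and $\bc$.
The left and right arguments of a $\s$-node are its \emph{negative} and
\emph{positive sides}. A $\wc$- or $\bc$-node is called \emph{modal}. Its
argument is its only side, and has the polarity of the position where the
node stands. A formula is \emph{on} a side if it is a part of it, and the
\emph{children} of $n$ are the nodes that head parts of its sides. By its
connective and polarity, a child $k$ of $n$ falls under one row of (H3). The
relation in that row, with $n,k$ in place of $w,v$, is its \emph{edge
condition}.

\begin{lemma}\label{lem:dsound}
Every $\DBp$-derivable sequent is valid.
\end{lemma}
\begin{proof}
Unfolding $\tau^\pm$ shows that a sequent fails in a model iff some map $f$
from nodes to worlds satisfies the edge conditions, makes the formulae on
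the negative side of each node $n$ true at $f(n)$, and makes those on its
positive side false there. Axioms admit no such map. Given one for the
conclusion of a rule, we find one for a premise.

If the rule only adds formulae, keep $f$; persistence or the truth clause of
the principal formula shows that it works for some premise. For
$\to_R,\ex_L,\wb_R,\bb_R,\wdi_L,\bdi_L$, send the new child to a witness for
the principal formula. The rules $\wb_{L2},\bb_{L2},\wdi_{R2},\bdi_{R2}$ wrap
the side of a modal node $n$ in a new $\s$, which we send to $f(n)$. The added
formula has the required value there by the edge condition of $n$. Finally,
for $\to_L$ and $\ex_R$ at a node $n$ we have $f(n)\nVdash A$ or
$f(n)\Vdash B$. Choose the premise accordingly, and send the new $\s$, if
any, to $f(n)$.
\end{proof}

\begin{lemma}\label{lem:dcomplete}
Every valid sequent is $\DBp$-derivable.
\end{lemma}
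\begin{proof}
If the conclusion of a rule is underivable in $\DBp$, so is some premise.
Call the passage to such a premise a \emph{step}. Starting from an
underivable $X\s Y$, we make a finite or infinite sequence of steps. We use
$\to_L,\ex_R$ only at modal nodes, and $\to_L',\ex_R'$ at $\s$-nodes.

Nodes keep their identity along the sequence, with one convention. When a
step turns $\wc Z$ into $\wc(Z\s A)$ or $\wc(A\s Z)$, the old node becomes the
inner $\s$, and the $\wc$ counts as a new node; likewise for $\bc$. Then a
node never loses a formula from a side, and a child that is a $\s$-node
remains a child. A modal child $k$ of $n$ may be pushed further down. But it
can always be reached from $n$ through one modal child of the original
colour and polarity, followed by zero or more $\s$-children of that polarity.

There are two kinds of task.
\begin{itemize}
\item[(a)] For a formula on a side of a node, apply the logical rule that
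introduces it on that side, if there is one.
\item[(b)] Suppose $k$ is or has been a child of $n$. By
Definition~\ref{def:hin}, its edge condition consists of two implications.
When the hypothesis of one of them holds for a formula $A$ in the current
sequent, make the conclusion hold too.
\end{itemize}
Once it has arisen, a task can be performed at any later time in finitely
many steps. For (b) the rules are as follows, where a star denotes
repetition along the chain of $\s$-children just described.
\[
\begin{array}{l|l|l}
\text{child }k & \text{from $n$ to $k$} & \text{from $k$ to $n$}\\ \hline
\text{positive }\s & \s_{L2} & \s_{R1}\\
\text{negative }\s & \s_{R2} & \s_{L1}\\
\text{positive }\wc & \wb_{L2},\ \s_{L2}^* & \s_{R1}^*,\ \bdi_{R1}\\
\text{negative }\bc & \bdi_{R2},\ \s_{R2}^* & \s_{L1}^*,\ \wb_{L1}\\
\text{positive }\bc & \bb_{L2},\ \s_{L2}^* & \s_{R1}^*,\ \wdi_{R1}\\
\text{negative }\wc & \wdi_{R2},\ \s_{R2}^* & \s_{L1}^*,\ \bb_{L1}
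\end{array}
\]
In the middle column, the triggering formula and the child lie on opposite
sides of $n$. Hence $n$ is a $\s$-node, as those rules require. Only finitely
many tasks have arisen at any time, so by taking them in order of arrival we
perform them all.

Let $W$ be the set of nodes that ever appear. Let $n^-$ and $n^+$ consist of
the structures that are at some time a part of the negative, respectively
positive, side of $n$. (H1) holds because formulae are never lost and no
sequent in the sequence is an axiom. (H2) holds by the tasks (a). A structure
headed by $\s$, $\wc$ or $\bc$ in $n^\pm$ is at some time a child of $n$, and
by the tasks (b) this child is a witness for (H3). For the formulae in (H3),
the tasks (a) create such a structure. Thus $W$ is a Hintikka system, and by
Lemma~\ref{lem:truth}, $X\s Y$ fails at its root node.
\end{proof}

\begin{theorem}\label{thm:equiv}
A nested sequent is derivable in $\LB$ if and only if it is derivable in
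$\DBp$. In particular, every $\DB$-derivable sequent has a cut-free
$\LB$-derivation.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:cut} and Lemmas~\ref{lem:dsound}
and~\ref{lem:dcomplete}, derivability in $\LB$, cut-free derivability in
$\LB$ and derivability in $\DBp$ all coincide with validity. Every rule of
$\DB$ is a rule of $\DBp$.
\end{proof}

\end{document}
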